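\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\lc}{\lesssim}

\begin{document}
\title{Spherical maximal functions on stratified groups of higher step}
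\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximal operator over horizontal spheres is bounded on $L^p$, $p\ge2$, on every metabelian stratified group with at least four generators. No smaller exponent works for all of these groups, and Stein's range fails already in step three. On arbitrary stratified groups with at least three generators we obtain the same optimal range with an arbitrarily small loss of regularity.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a stratified group of step $r$, with Lie algebra $\fg=\fg_1\oplus\dots\oplus\fg_r$. We identify $\fg_1$ with Euclidean space $\R^d$ and write $d\om$ for normalized measure on $S^{d-1}$. The horizontal spherical means of $f\in C_c(G)$ and their maximal function are
\[
\cA_tf(x)=\int_{S^{d-1}}f(x\exp t\om)\,d\om,\qquad \fM f=\sup_{t>0}|\cA_tf|.
\]

For $r=1$ and $d\ge3$, Stein \cite{St} showed that $\fM$ is bounded on $L^p$ exactly when $p>\frac d{d-1}$. The noncommutative problem goes back to Nevo and Thangavelu \cite{NeT}. For $d\ge 4$, Stein's range was established on Heisenberg groups by Narayanan and Thangavelu \cite{NaT} and on M\'etivier groups by M\"uller and Seeger \cite{MS}. After partial results of Liu and Yan \cite{LY}, Ryu and Seeger \cite{RyS1} extended it to all two-step groups with $d\ge3$.

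In higher step, Govindan Sheri, Hickman and Wright \cite{GHW} have bounded the lacunary maximal operator. For $\fM$ itself we know of no earlier bound with $p<\infty$ on any group of step $r\ge3$. We determine which exponents survive on \emph{metabelian} groups, those for which $[\fg,\fg]$ is abelian. This class contains all groups of step three, and groups of every step, such as the model filiform groups.

\begin{thm}\label{thm:main}
Let $d\ge4$.

(i) For every $r$ there is $p_r<2$ such that $\fM$ is bounded on $L^p(G)$, $p_r<p\le\infty$, for every metabelian stratified group $G$ of step $r$ with $\dim\fg_1=d$.

(ii) For every $p<2$ there is a metabelian stratified group with $\dim\fg_1=d$ on which $\fM$ is not bounded on $L^p$.
\end{thm}

In the situation of (i) it follows that $\cA_tf\to f$ almost everywhere as $t\to0$, for $f\in L^2_{\rm loc}(G)$.

The starting point is an idea of Roos, Seeger and Srivastava \cite{RSS}, with precursors in \cite{NaT}. One takes a partial Fourier transform and treats the radius as an additional variable. The enlarged mixed Hessian recovers rank which is lost at fixed radius, and H\"ormander's $L^2$ theorem applies. In \cite{RSS} this Hessian has full rank. In higher step we can only count on rank two, which gives half a derivative and just fails to control the supremum. To gain more we show that the degeneracy cannot persist along iterates of the canonical relation. The obstruction is found on the complex sphere of radius zero.

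\subsection*{General stratified groups}
The gain of almost half a derivative requires no assumption on the group. For $0<\delta<1$ let
\[
\fM_\delta f=\sup_{t>0}\frac1\delta\int_1^{1+\delta}\cA_{st}|f|\,ds.
\]

\begin{thm}\label{thm:general}
Let $G$ be any stratified group with $d\ge3$, and let $p\ge2$. Then
\begin{equation}\label{eq:delta}
\|\fM_\delta f\|_p\le C_\eps\delta^{-\eps}\|f\|_p\quad\text{for all }\eps>0 .
\end{equation}
\end{thm}

The next result shows that this range is optimal. Since $\fM_\delta f\le\fM|f|$, it also contains Theorem \ref{thm:main}(ii).

\begin{thm}\label{thm:nec}
Suppose that \eqref{eq:delta} holds on the free metabelian group of step $r\ge3$ with $d\ge3$ generators. Then $p\ge\frac32$. If $r\ge2N+1$ with an integer $N\ge3$, then also $p\ge2-\frac2{N-1}$.
\end{thm}

\begin{remarks}
(i) By Theorem \ref{thm:general}, the maximal function of Stein's means with density $(1-|u|^2)_+^{\alpha-1}$ on $\fg_1$ is bounded on $L^2(G)$ for every $\alpha>0$.

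(ii) Stein's range is known to fail for certain tilted or lifted spheres in two-step groups \cite{RyS2,Ry,Ki}. Theorem \ref{thm:nec} shows that for $d\ge4$ it fails for the horizontal sphere itself in step three.

(iii) Theorem \ref{thm:general} rests on a velocity averaging lemma in the sense of \cite{GLPS}; see \cite{GG} for variable coefficients. The version needed here is uniform over all unitary representations.
\end{remarks}

\subsection*{Further directions}
We do not remove the loss in \eqref{eq:delta} when $G$ is not metabelian or when $d=3$, and we do not treat $d=2$. The proof gives no explicit value of $p_r$.

\subsection*{Plan of the paper}
In \S\ref{sec:main} we reduce the positive results to three propositions, which are proved in \S\S\ref{sec:av}--\ref{sec:large}. The examples are in \S\ref{sec:nec}.

\subsection*{Notation}
Implicit constants may depend on $d$, $r$ and the exponents involved. For a large parameter $\la$, $X\lessapprox Y$ means $X\le C_\eps\la^\eps Y$ for all $\eps>0$, and \emph{negligible} means $O(\la^{-N})$ for all $N$. Homogeneous norms of group elements are written $|n|$. Given a unitary representation $\pi$, we write $\pi(e^{sZ})=e^{is\widehat Z}$ and denote spectral projections of $\widehat Z$ by $\one(|Z|>\kappa)$, and so on. We fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$.

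A semialgebraic set or function has \emph{bounded complexity} if it is defined by boundedly many polynomial inequalities of bounded degree. This property is preserved by first order definitions and by semialgebraic choice. We use the following standard facts \cite{BCR,YC} about objects of bounded complexity in a fixed ball or sphere.

\begin{enumerate}
\item[(S1)] The $\vr$-neighborhood of the boundary of a set has measure $O(\vr)$. So does the $\vr$-neighborhood of a set containing no ball of radius $\vr$.
\item[(S2)] A bounded function on a ball has bounded $C^2$ norm on some smaller ball of radius $\gtrsim1$.
\item[(S3)] (Vitushkin's bound.) If all orthogonal projections of $E\subset\R^4$ to hyperplanes have measure $O(\vr^2)$, then $E$ is covered by $O(\vr^{-2})$ balls of radius $\vr$.
\end{enumerate}
We also use that a semialgebraic function on a half line grows at most polynomially, and that a nonzero polynomial $q$ of bounded degree on a ball or sphere satisfies $|\{|q|\le\eps\sup|q|\}|\lc\eps^c$.

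\section{Main estimates}\label{sec:main}

Fix a real $\psi\in C_c^\infty((\frac12,4))$ equal to $1$ on $[\frac34,3]$. For a unitary representation $\pi$ of $G$ on $\cH$ and $F\in L^2(S^{d-1};\cH)$ put
\[
\cR F(t)=\psi(t)\int\pi(e^{t\om})F(\om)\,d\om .
\]
The space $H^\sigma=H^\sigma(\R;\cH)$ refers to the variable $t$, and $\Delta_\la$ is the projection to $t$-frequencies $\la\le|\tau|\le2\la$.

\begin{prop}\label{prop:av}
Let $d\ge3$ and $0<\sigma<\frac12$. The following hold uniformly in $\pi$.

(i) $\|\cR F\|_{H^\sigma}\lc\|F\|_2$, and $\|(\pi(n)-I)\cR F\|_2\lc|n|^\sigma\|F\|_2$ for $n\in G$.

(ii) If $d=4$ and $F$ is supported in a union of $\nu$ caps of radius $\vr$, then $\|\cR F\|_{H^\sigma}\lc(\nu\vr^2)^{1/4}\|F\|_2$.
\end{prop}

\begin{prop}\label{prop:gain}
If $G$ is metabelian and $d\ge4$, there is $\sigma=\sigma(r)\in(\frac12,1)$ such that
\begin{equation}\label{eq:sob}
\|\psi(t)\cA_tf\|_{H^\sigma(\R;L^2(G))}\lc\|f\|_2 .
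\end{equation}
\end{prop}

We shall also need a consequence of the work of Ricci and Stein \cite{RS}; see also \cite{GHW}.

\begin{lem}\label{lem:RS}
Let $q$ be a polynomial map from $\R^m$ to a stratified group, with $q(0)=e$, whose image spans the abelianization. There is $c>0$ such that for all $\pi$ and all $a\in C^1$ supported in a fixed ball, the operator $S=\int a(s)\pi(q(s))\,ds$ satisfies $\|(\pi(n)-I)S\|\lc\|a\|_{C^1}|n|^c$.
\end{lem}

Indeed, let $\|a\|_{C^1}=1$. By \cite[\S\S1--2]{RS}, for some $k$ we have $(SS^*)^k=\pi(\rho)$, where $\rho$ satisfies an $L^1$ H\"older condition. Now apply $\|S^*g\|^{2k}\le\|g\|^{2k-2}\langle(SS^*)^kg,g\rangle$ to $g=(\pi(n)-I)^*h$.

\subsection{Proof of Theorems \ref{thm:main}(i) and \ref{thm:general}, given the propositions}
We argue as in \cite{MS}. Suppose \eqref{eq:sob} holds for some $\sigma\in(0,1)$. Take $0\le\varphi\in C_c^\infty((-\frac18,\frac18))$ with integral one and $\varphi(0)>0$, and set
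\[
\cA^k_t=\int2^k\varphi(2^ks)\cA_{te^s}\,ds,\qquad D^k_t=\cA_t^k-\cA_t^{k-1}\quad(k\ge1).
\]
Then $\sup_t|\cA_t^kf|$ is at most $C2^k$ times an average of Hardy--Littlewood maximal functions along one-parameter subgroups. Its $L^p$ norm is therefore $O(2^k\|f\|_p)$ for $p>1$.

Let $T_jf=(D^k_{2^jt}f,\,2^{-k}\partial_tD^k_{2^jt}f)_{1\le t\le2}$. By \eqref{eq:sob} and scaling, $\|T_j\|_{2\to2}\lc2^{-k\sigma}$. The kernels of $T_0$ are real even densities on $\fg_1$ with mean zero, $L^1$ norm $O(1)$ and $C^1$ norm $O(4^k)$. Hence Lemma \ref{lem:RS} gives $\|T_jT_{j'}^*\|\lc4^k2^{-c|j-j'|}$. It follows that $\sum_j\|T_jf\|_2^2\lc k2^{-2k\sigma}\|f\|_2^2$, and the Sobolev inequality on $[1,2]$ yields
\[
\big\|\sup_{t>0}|D_t^kf|\big\|_2\lc k^{1/2}2^{k(\frac12-\sigma)}\|f\|_2 .
\]
If $\sigma>\frac12$, interpolation and summation in $k$ give Theorem \ref{thm:main}(i) with $p_r=1+\frac1{2\sigma}$. For general $G$, Proposition \ref{prop:av}(i) gives \eqref{eq:sob} for every $\sigma<\frac12$. Since $\fM_\delta f\lc\sup_t\cA_t^k|f|$ with $2^{-k}\approx\delta$, we get \eqref{eq:delta} for $p=2$. In both cases $p>2$ follows by interpolation with $L^\infty$.\qed

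\subsection{Reduction to oscillatory integrals}
Let $G$ be metabelian, and write its elements as $e^ze^x$ with $z\in[\fg,\fg]$ and $x\in\R^d$. Then $e^xe^u=e^{Z(x,u)}e^{x+u}$, where the polynomial $Z$ is additive along lines. So $Z$ is the line integral of a polynomial one-form. After a Fourier transform in $z$, right translation by $e^u$ becomes
\[
\pi(e^u)f(x)=e^{i\phi(x,x+u)}f(x+u)=e^{iu\cdot P}f(x),\qquad \phi(x,y)=\int_{[x,y]}A .
\]
Here $A$ is a real polynomial one-form of degree less than $r$, and $P=-i\nabla+A$. Every such $A$ defines a representation $\pi$ of the free nilpotent group of step $r$. For a multiplier $m(x,y)$ and a function $F(y,\om)$ let
\[
T[m]F(x,t)=\psi(t)\int m(x,y)e^{i\phi(x,y)}F(y,\om)\,d\om,\qquad y=x+t\om,
\]
and let $T=T[1]=\cR$. By Plancherel's theorem, Proposition \ref{prop:gain} follows from
\begin{equation}\label{eq:goal}
\|\Delta_\la Tf\|_2\lc\la^{-\frac12-c}\|f\|_2
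\end{equation}
for functions $f=f(y)$ and large $\la$, uniformly in $A$.

The spherical mean is an average of spherical means in four-dimensional subspaces, and each of these acts separately on parallel planes. So we may assume $d=4$. The operator $T$ has finite range and the class of forms $A$ is translation invariant, so we may also assume that $f$ is supported in the unit ball.

Let $B=dA$, identified with the matrix $(\partial_jA_k-\partial_kA_j)$, and let $\Lambda=\sup_{|x|\le1}|B(x)|$. Throughout, $u=y-x=t\om$. Differentiation gives
\begin{equation}\label{eq:dphi}
\nabla_y\phi=A(y)+\beta,\qquad\nabla_x\phi=-A(x)+\gamma,
\end{equation}
where
\[
\beta(x,y)=\int_0^1sB(x+su)u\,ds,\qquad\gamma(x,y)=\int_0^1(1-s)B(x+su)u\,ds .
\]
Both vectors are orthogonal to $u$, and
\begin{align}
\om\cdot\nabla_y(t\beta)&=tB(y)\om,&\om\cdot\nabla_y\gamma&=\beta/t,\label{eq:rady}\\
-\om\cdot\nabla_x(t\gamma)&=tB(x)\om,&-\om\cdot\nabla_x\beta&=\gamma/t.\label{eq:radx}
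\end{align}
The next two propositions together prove Proposition \ref{prop:gain}.

\begin{prop}\label{prop:small}
There are $\eps_0,c>0$ such that \eqref{eq:goal} holds if $\Lambda\le\la^{1+\eps_0}$.
\end{prop}

\begin{prop}\label{prop:large}
For every $\eps_0>0$ there is $c>0$ such that \eqref{eq:goal} holds if $\Lambda\ge\la^{1+\eps_0}$.
\end{prop}

\section{Proof of Proposition \ref{prop:av}}\label{sec:av}

\subsection{A sublevel set estimate for operators}
A real polynomial of bounded degree satisfies $|Z|\le1$ and $|Z'|\ge\la$ only on a set of measure $O(1/\la)$. We need a noncommutative version of this fact.

\begin{lem}\label{lem:sub}
Let $\pi$ be a unitary representation of a simply connected nilpotent group with Lie algebra $\fn$ of step at most $r$. Let $Z_1,Z_2:\R\to\fn$ be polynomials of degree at most $D$ with $[Z_1(t),Z_2(t)]=0$, and let $E_j(t)=\one(|Z_j(t)|\le1)$. Let $\la\ge1$, and let $\Pi(t)$ be a strongly continuous family of contractions such that, for $0\le t\le1$, all $\kappa\ge1$ and all $g$,
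\begin{align}
\|\Pi g\|&\le\|E_1E_2g\|+\la^{-1}\|g\|,\label{eq:H1}\\
\|\Pi g\|&\le(\kappa/\la)^{1/2}\min_j\|E_jg\|+\sum_j\|\one(|Z_j'|>\kappa)g\|+\la^{-1}\|g\|.\label{eq:H2}
\end{align}
Then $\int_0^1\|\Pi(t)f\|^2dt\le C(\eps,r,D)\la^{\eps-1}\|f\|^2$ for every $\eps>0$.
\end{lem}

\begin{proof}
We use induction on $r$; the hypothesis will not be needed when $r=1$. Let $\eps$ be small, $\la$ large, $K=\lceil\la^\eps\rceil$ and $L=K^{D+2}\le\la$. Exponents called $C$ will not depend on $\eps$. Let $\mathcal E(\ell)$ be the supremum of $\int_J\|\Pi(t)f\|^2dt$ over unit vectors $f$ and intervals $J\subset[0,1]$ of length $\ell$. Since $\mathcal E(\ell)\le\ell$, it suffices to prove
\begin{equation}\label{eq:rec}
\mathcal E(\ell)\lc(\log\la)^2\mathcal E(\ell/K)+K^C\la^{-1}
\end{equation}
and iterate $\lceil1/\eps\rceil$ times.

Fix $J=[t_0,t_0+\ell]$. Regard the coefficients of $s\mapsto Z_j(t_0+\ell s)$ as free generators, and pull $\pi$ back to the free nilpotent algebra of step $r$, again called $\fn=\bigoplus\fn_j$. For $t\in J$, both $Z_j(t)$ and $\ell Z_j'(t)$ are now bounded elements of $\fn_1$.

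\emph{A decomposition.} For a function $a$ on $\fn^*$ let $\Op(a)=\int_\fn\hat a(Y)\pi(e^Y)\,dY$, normalized so that $\Op(1)=I$. For dyadic $b$ put
\[
R_j=b^jL^{-j^2},\qquad\Psi_b(\xi)=\prod_j\chi(|\xi_j|^2/R_j^2).
\]
Changing one factor at a time and using a partition of unity, we write
\[
\Psi_{2b}-\Psi_b=\sum_{k=1}^r\sum_\zeta a_{b,k,\zeta}.
\]
Here $\zeta\in\fn_k^*$ runs over lattice points of spacing $R_k/L$ with $|\zeta|\approx R_k$. The function $a_{b,k,\zeta}$ is a real bump adapted to the box centered at $\zeta$ with sides $\rho_k=R_k/L$ in $\fn_k^*$ and $\rho_j=R_j$ in $\fn_j^*$, $j\ne k$. Note that $R_{j_1+\dots+j_m}\le\rho_{j_1}\cdots\rho_{j_m}$ for $m\ge2$.

The right invariant vector field of $W\in\fn_j$ is $\partial_W$ plus derivatives in the layers $l>j$, with coefficients homogeneous of degree $l-j$. Applying it repeatedly to $\hat a$, where $a=a_{b,k,\zeta}$, we obtain
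\begin{equation}\label{eq:mom}
\|(\widehat W-\zeta(W))^m\Op(a)\|\le C_m\rho_j^m,\qquad W\in\fn_j,\quad|W|\lc1 .
\end{equation}
The same holds for $a=\Psi_b$, with $\zeta=0$ and $\rho_j=R_j$. The operators $\Op(a)$ are self-adjoint, so \eqref{eq:mom} and the Cotlar--Stein lemma give
\begin{equation}\label{eq:CS}
\Big\|\sum_\zeta c_\zeta\Op(a_{b,k,\zeta})\Big\|\lc\sup_\zeta|c_\zeta|.
\end{equation}
By \eqref{eq:mom} and \eqref{eq:H2} with $\kappa=b/\ell$, all these symbols satisfy
\begin{equation}\label{eq:Pi}
\|\Pi(t)\Op(a)\|^2\lc\frac b{\ell\la}\min_j\|E_j(t)\Op(a)\|^2+\la^{-2},\qquad t\in J.
\end{equation}

\emph{The extreme frequencies.} Let $b_0\approx L^3$ and $b_1\approx\la^{C}$ with $C$ large. By \eqref{eq:Pi}, the vector $\Op(\Psi_{b_0})f$ contributes $O(K^C/\la)$ to \eqref{eq:rec}. Next choose $\varphi,\varphi_0\in C_c^\infty$ with $\int e^{isz}\varphi(s)ds\ge\one_{[-1,1]}(z)$ and $\varphi_0\ge\one_{[0,1]}$. Then
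\[
\int_JE_1E_2\,dt\le\int\varphi_0(s)\varphi(s_1)\varphi(s_2)\,\pi\big(e^{s_1Z_1(t_0+\ell s)}e^{s_2Z_2(t_0+\ell s)}\big)\,ds\,ds_1ds_2
\]
as operators. By Lemma \ref{lem:RS} and \eqref{eq:H1}, the vector $f-\Op(\Psi_{b_1})f$ contributes $O((L^r/b_1)^c+\la^{-2})=O(1/\la)$.

\emph{The intermediate frequencies.} Divide $J$ into $K$ equal intervals $J'$. We claim that for each $a=a_{b,k,\zeta}$ with $b_0\le b<b_1$,
\begin{equation}\label{eq:claim}
\min_j\|E_j(t)\Op(a)\|^2\lc K^C/b
\end{equation}
for $t$ outside $O(1)$ of these intervals, which we call exceptional for $a$.

Let $k=1$. For some $j$ the polynomial $s\mapsto\zeta(Z_j(t_0+\ell s))$ has a coefficient $\gtrsim R_1$. Outside $O(1)$ intervals its modulus is therefore $\gtrsim K^{-D}R_1=K^2\rho_1$. Since $\rho_1\ge1$, \eqref{eq:mom} shows that $E_j(t)\Op(a)$ is negligible there.

Let $k\ge2$. Since $\fn_k=[\fn_1,\fn_{k-1}]$, the same argument gives $j$ and a unit vector $Q_0\in\fn_{k-1}$ with $|\zeta([Z_j(t),Q_0])|\gtrsim K^{-D}R_k$ outside $O(1)$ intervals. Fix such a $t$ and put
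\[
Z=Z_j(t),\qquad Q=\frac{Q_0}{KR_{k-1}},\qquad\la'=\frac{R_k}{LR_{k-1}}=bL^{-2k}.
\]
We may assume $\la'\ge1$, since otherwise \eqref{eq:claim} is trivial. By \eqref{eq:mom}, both $\one(|Q|>1)\Op(a)$ and $\one(|[Z,Q]|\le\la')\Op(a)$ are negligible. Consider the operators $c\Op(a)\pi(e^{sZ})$, and take both polynomials equal to $e^{-s\ad Z}Q$. These satisfy the hypotheses of the lemma with $\la'$ in place of $\la$: the first fact gives \eqref{eq:H1} and \eqref{eq:H2} for $\kappa\ge\la'$, and the second gives \eqref{eq:H2} for $\kappa<\la'$. The polynomial takes values in $\R Q+[\fn,\fn]$, which has step at most $r-1$. By induction,
\[
\int_0^1\|\Op(a)\pi(e^{sZ})h\|^2ds\lc K\|h\|^2/\la'.
\]
As $|\int_0^1e^{isz}ds|\ge\frac12$ for $|z|\le1$, this implies \eqref{eq:claim}.

Let $f_{J'}$ be the sum of the $\Op(a)f$ for which $J'$ is exceptional. Inserting random signs indexed by $J'$ in \eqref{eq:CS} gives $\sum_{J'}\|f_{J'}\|^2\lc(\log\la)^2$. These vectors account for the first term in \eqref{eq:rec}. There are $O(K^C)$ symbols in all, so by \eqref{eq:Pi} and \eqref{eq:claim} the rest contributes $O(K^C/\la)$.
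\end{proof}

\subsection{Velocity averages}

\begin{lem}\label{lem:av}
Let $d\ge3$, and let $\pi$ be a unitary representation of the free nilpotent group of step $r$ with generators $W_0,\dots,W_d$. Put
\[
W(v)=W_0+\sum_{j=1}^{d-1}v_jW_j+|v|^2W_d.
\]
If $F\in L^2(\R^{d-1};\cH)$ is supported in a fixed ball and $\rho=\int F(v)\,dv$, then for $0<\sigma<\frac12$
\[
\|(\pi(n)-I)\rho\|\lc|n|^\sigma\big(\|F\|_2+\|\widehat W(v)F\|_2\big).
\]
\end{lem}

\begin{proof}
Normalize the last factor to be $1$. Take a real Schwartz function $a$ with $\|a\|_2\le1$ and spectrum in $[-1,1]$, which has no zeros on a sufficiently long interval.

First let $X(v)=X_0+vX_1$, $v\in\R$, with $X_0,X_1$ in the Lie algebra. Then $X$ and $\partial_v$ generate a nilpotent algebra of bounded step, whose group acts unitarily on $L^2(\R;\cH)$. Lemma \ref{lem:sub} applies to
\[
Z_1(s)=Z_2(s)=e^{-s\ad X}\partial_v,\qquad\Pi(s)g=\one(|X_1|>\la)\int a(v)\pi(e^{sX(v)})g(v)\,dv,
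\]
because $\Pi=\Pi E_1=\Pi\,\one(|Z_1'|>\la)$. The Sobolev inequality in $s$ gives $\|\Pi(0)g\|\lessapprox\la^{-1/2}(\|g\|_2+\|\widehat Xg\|_2)$. Replacing $X$ by $X/\kappa$, we get for $1\le\kappa\le\la$
\begin{equation}\label{eq:lin}
\Big\|\one(|X_1|>\la)\int a(v)\one(|X(v)|\le\kappa)g(v)\,dv\Big\|\lessapprox(\kappa/\la)^{1/2}\|g\|_2 .
\end{equation}

Now freeze $v_3,\dots,v_{d-1}$, and on $L^2(\R^2;\cH)$ consider $Z_j(s)=e^{-s\ad W}\partial_{v_j}$ and
\[
\Pi(s)g=\one(|W_d|>\la)\iint a(v_1)a(v_2)\pi(e^{sW(v)})g(v)\,dv_1dv_2 .
\]
By conjugation it suffices to check the hypotheses of Lemma \ref{lem:sub} at $s=0$. We have $\Pi=\Pi E_1E_2$. Moreover $Z_2'(0)=W_2+2v_2W_d$ does not depend on $v_1$. Integrating first in $v_1$ and then using \eqref{eq:lin} in $v_2$, we find
\[
\|\Pi(0)\one(|Z_2'(0)|\le\kappa)g\|\lessapprox(\kappa/\la)^{1/2}\|E_1g\|_2.
\]
The same holds with the indices exchanged. Thus the lemma applies to $c_\eps\la^{-\eps}\Pi$. Taking $g=F/(a\otimes a)$ and arguing as before, we get $\|\one(|W_d|>\la)\rho\|\lessapprox\la^{-1/2}$.

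Let $v_0$ be at unit distance or more from the supporting ball, and substitute $v=v_0+w/|w|^2$. Then $|w|^2W(v)$ has the same form as $W$, with leading coefficient $W(v_0)$. So the last estimate also holds for $W(v_0)$, and hence $\|(\pi(e^{sW(v_0)})-I)\rho\|\lc|s|^\sigma$. Finitely many $W(v_0)$ span the first layer. By Chow's theorem and homogeneity \cite[Ch.~19]{BLU}, every $n$ is a product of boundedly many of the elements $e^{sW(v_0)}$ with $|s|\lc|n|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:av}]
The group $\R\times G$ acts on $L^2(\R;\cH)$. Put $L_\om=\partial_t-\om$ and $\widetilde F(\om)=\psi(t)\pi(e^{t\om})F(\om)$, so that $\|\widehat L_\om\widetilde F(\om)\|\lc\|F(\om)\|$. Suppose $F$ is supported in a cap $I$ with center $\om_I$ and radius $\vr\le1$. In stereographic coordinates $\vr v$ on this cap, with $v\perp\om_I$ and $|v|\lc1$,
\[
(1+\vr^2|v|^2)L_\om=L_{\om_I}-2\vr v+|v|^2\vr^2L_{-\om_I}.
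\]
Lemma \ref{lem:av} with $\vr=1$ gives (i). For general $\vr$ it gives
\begin{equation}\label{eq:tail}
\|\one(|Y|>\kappa)\cR F\|_2\lc\vr^{(d-1)/2}\kappa^{-\sigma}\|F\|_2
\end{equation}
whenever $Y$ is a bounded combination of $L_{\om_I}$, $\vr v$ and $\vr^2L_{-\om_I}$. Examples are $Y=\vr^2\partial_t$ and $Y=\vr(e_j-\om_{I,j}\partial_t)$.

For (ii) we may assume that $h=\nu^{1/2}\vr$ is small. Write $F=\sum F_I$ with disjoint supports. Group the caps according to the cube $J$ of a grid of side $h$ in $\R^4$ which contains $\om_I$, and write accordingly $F=\sum F_J$. Let $c_J$ be the center of $J$ and $\tau=-i\partial_t$. Since $\tau$ commutes with $\widehat e_j$, we may define
\[
E_{J,j}=\one(|\widehat e_j-c_{J,j}\tau|\le2h|\tau|),\qquad E_J=E_{J,1}\cdots E_{J,4}.
\]
Summing over one coordinate of $c_J$ at a time gives $\sum_J\|E_J^*g\|^2\lc\|g\|^2$. By duality and the first example in \eqref{eq:tail}, with radius $O(h)$,
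\[
\Big\|\sum_JE_J\Delta_\la\cR F_J\Big\|_2\lc h^{1/2}\la^{-\sigma}\|F\|_2 .
\]
If $\om_I\in J$, the second example, with $\kappa=\vr h\la$, gives
\[
\|(1-E_J)\Delta_\la\cR F_I\|_2\le\sum_j\|(1-E_{J,j})\Delta_\la\cR F_I\|_2\lc\vr h^{-1/2}\la^{-\sigma}\|F_I\|_2 .
\]
The sum over the $\nu$ caps is again $O(h^{1/2}\la^{-\sigma}\|F\|_2)$. Since $\sigma<\frac12$ is arbitrary, we may sum over dyadic $\la\ge1$. Low frequencies are handled by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Multipliers}
For $0<\sigma<\frac12$ and disjoint intervals $J$, the difference quotient form of the norm and Hardy's inequality give
\begin{equation}\label{eq:hardy}
\Big\|\sum_J\one_J\rho_J\Big\|_{H^\sigma}^2\lc\sum_J\|\rho_J\|_{H^\sigma}^2 .
\end{equation}

\begin{lem}\label{lem:mult}
Let $d=4$ and $0<\sigma<\frac12$. Suppose that $t\mapsto m(y-t\om,y)$ has supremum norm and total variation on $[\frac12,4]$ at most $w(y,\om)$. Then $\|T[m]F\|_{H^\sigma}\lc\|wF\|_2$. If $F$ is supported in $\nu$ caps of radius $\vr$, the bound improves by the factor $(\nu\vr^2)^{1/4}$.
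\end{lem}

\begin{proof}
To estimate $\Delta_\la T[m]F$, expand $m$ in dyadic martingale differences in $t$ down to scale $1/\la$. Each of the $O(\log\la)$ generations has the form $\sum_Jc_J(y,\om)\one_J(t)$ with $\sum_J|c_J|\lc w$. It contributes $\sum_J\one_J\cR(c_JF)$, to which \eqref{eq:hardy} and Proposition \ref{prop:av} apply. The remainder has $L^2(dt)$ norm $O(w\la^{-1/2})$ and is handled by the Cauchy--Schwarz inequality in $\om$. Use an exponent larger than $\sigma$ and sum over $\la$.
\end{proof}

\section{Proof of Proposition \ref{prop:small}}\label{sec:small}

Let $L=\la^{\eps_0}$. Adding an exact form to $A$ conjugates $T$ by a unimodular function, so we may assume that the coefficients of $A$ are $O(\Lambda)$. In this section we write $\la A$ in place of $A$, so that the coefficients are $O(L)$. After a Fourier transform in $t$, the operator $\Delta_\la T[m]$ becomes $\la^{1/2}$ times an oscillatory integral operator with phase $\la\Phi$, where
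\[
\Phi(X,y)=\phi(x,y)-\tau|x-y|,\qquad X=(x,\tau),\quad1\le|\tau|\le2 .
\]
By \eqref{eq:dphi},
\begin{equation}\label{eq:grad}
\nabla_y\Phi=A(y)+\beta-\tau\om,\qquad\nabla_x\Phi=-A(x)+\gamma+\tau\om,\qquad\partial_\tau\Phi=-t .
\end{equation}

\subsection{The case of small $\gamma$}
Let $m=\chi(L^2|\gamma|^2)$, and let $\chi_I(\om)$ be a smooth partition of unity into caps of radius $1/L$. By \eqref{eq:grad} and integration by parts in $x$, the functions $\Delta_\la T[m\chi_I]f$ are orthogonal up to negligible errors, unless the caps are within $O(1/L)$ of each other. The multiplier $m$ has bounded variation on lines. Lemma \ref{lem:mult} with $\nu=1$ therefore gives
\[
\|\Delta_\la T[m]f\|_2^2\lessapprox\la^{-1}L^{-1}\sum_I\|\chi_If\|^2_{L^2(dy\,d\om)}\lc\la^{-1}L^{-1}\|f\|_2^2 .
\]

\subsection{Rank two and iteration}
On the support of $1-m$ we have $|\gamma|\ge1/L$. By \eqref{eq:radx},
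\[
\partial_\tau\nabla_y\Phi=-\om,\qquad(\om\cdot\nabla_x)\nabla_y\Phi=-\gamma/t .
\]
These vectors are orthogonal, so some $2\times2$ minor of $\Phi_{Xy}$ is $\gtrsim1/L$. We split the coordinates accordingly as $X=(X',X'')\in\R^2\times\R^3$ and $y=(y',y'')\in\R^2\times\R^2$.

Call $(L,A,\cQ)$, together with such a splitting, \emph{admissible} if $L\ge2$, the coefficients of $A$ are bounded by $L^2$, and $\cQ\subset\R^9$ is a closed cube of side $L^{-C_0}$ whose center satisfies
\[
|x|,|y|\le6,\quad|x-y|\ge\tfrac14,\quad\tfrac12\le|\tau|\le3,\quad|\det\Phi_{X'y'}|\ge L^{-2}.
\]
We fix the integer $C_0$ so large that the implicit function theorem gives the following. The points of $\cQ$ with prescribed $(y,\nabla_{y'}\Phi)$ lie on one real analytic graph over an open ball in the variable $X''$. The values $(y,\nabla_{y'}\Phi,X'')$ determine a point of $\cQ$ with Lipschitz constant $L^C$. The same statements hold with $X$ and $y$ exchanged.

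After a partition of unity into $O(L^C)$ pieces, we have operators
\[
Sf(X)=\int e^{i\la\Phi(X,y)}a(X,y)f(y)\,dy,\qquad|\partial^\alpha a|\lc L^{C|\alpha|},
\]
with $a$ supported in the middle half of an admissible cube. It suffices to show, for any given $C_1$, that
\begin{equation}\label{eq:S}
\|S\|\lc\la^{-1}L^{-C_1}\quad\text{if $\eps_0$ is small enough.}
\end{equation}
As in \cite{RS,CNSW}, we consider high powers of $SS^*$.

For $z=(X,y)$ put $\varpi_1(z)=(y,\nabla_y\Phi)$ and $\varpi_2(z)=(X,\nabla_X\Phi)$. A \emph{$\theta$-chain} is a sequence $z_0,\dots,z_{2k}\in\cQ$ with
\[
|\varpi_i(z_j)-\varpi_i(z_{j-1})|\le\theta,\qquad i\equiv j\pmod 2.
\]
Its \emph{parameter} is $(X_1'',y_2'',X_3'',\dots,y_{2k}'')\in\R^{5k}$.

\begin{lem}\label{lem:chain}
There is $k=k(r)$ such that, for all admissible data and all $z_0$, the set of parameters of $0$-chains starting at $z_0$ has empty interior.
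\end{lem}

Assume this for the moment. For given $L'$, the admissible data with $L\le L'$ form a compact set. By compactness there is $\theta>0$ such that no set of parameters of $\theta$-chains with a common starting point contains a ball of radius $1/L'$. The supremum of such $\theta\le1$ is semialgebraic in $L'$, so we can take $\theta=(L')^{-C}$ for large $L'$. By (S1), these sets of parameters have measure $O(1/L')$.

Let $K=(L')^{C_2}$ with $C_2$ large, and assume $K\le\la^{1/4}$. Decompose $S=\sum S_q$ smoothly into cubes $q$ of side $1/K$. Freezing $X'',y''$ and using H\"ormander's estimate \cite{Ho} in the two remaining pairs of variables, we get
\[
\|S_q\|\lc L^C\la^{-1}K^{-5/2}.
\]
By integration by parts, $S_{q_0}S_{q_1}^*S_{q_2}\cdots S_{q_{2k}}$ is negligible unless the centers of the cubes form an $(L^C/K)$-chain. Given $q_0$, the parameter determines such a sequence of cubes up to $L^C$ choices. Moving the points $z_1,\dots,z_{2k}$ within their cubes leaves a $\theta$-chain. So there are $O(L^CK^{5k}/L')$ such sequences starting at $q_0$. For fixed $n$, up to a negligible error,
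\[
\|S\|^{2kn+1}=\|(SS^*)^{kn}S\|\lc K^9\big(L^CK^{5k}/L'\big)^n\big(L^C\la^{-1}K^{-5/2}\big)^{2kn+1}.
\]
With $n\ge27C_2$ this gives $\|S\|\lc\la^{-1}L^C(L')^{-1/(5k)}$. Let $L'$ be a large power of $L$, and then take $\eps_0$ so small that $K\le\la^{1/4}$. This proves \eqref{eq:S}.\qed

\subsection{Proof of Lemma \ref{lem:chain}}
Consider pairs $\zeta=(\eta,b)$, where $\eta\in\C^4$ and $b$ is a skew-symmetric matrix of complex polynomials of degree at most $r$. Dot products are complex bilinear. For $u\in\C^4$ put
\begin{gather*}
\alpha_\zeta(u)=\eta+\int_0^1(1-s)b(su)u\,ds,\qquad
\zeta^u=\Big(\eta+\int_0^1b(su)u\,ds,\ b(u+\cdot)\Big),\\
p_1(\zeta,u)=\zeta,\qquad p_2(\zeta,u)=(\zeta^u,u\cdot u).
\end{gather*}
Let $\cZ_0=\{(\zeta,u):u\wedge\alpha_\zeta(u)=0\}$. For even $j$, let $\cZ_{j+1}$ be the set of points where the fiber of $p_2|_{\cZ_j}$ has local dimension at least $2$. For odd $j$, use $p_1$ and dimension at least $3$. By semicontinuity of fiber dimension these sets are Zariski closed, so they are constant from some index $2k$ on. This defines $k$.

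To $z=(x,\tau,y)$ we assign the point $\iota(z)\in\cZ_0$ given by
\[
\eta=\tau\om-\beta(x,y),\qquad b=B(y-\cdot),\qquad u=y-x.
\]
Here $\eta\ne0$, since $\eta\cdot\om=\tau$, and $\zeta^u=(\tau\om+\gamma,B(x-\cdot))$. By \eqref{eq:grad}, $\iota$ embeds each fiber of $\varpi_i$ in the real points of a fiber of $p_i$.

Suppose the parameters of $0$-chains fill an open box. Then $z_j$ depends only on the first $j$ blocks of the parameter. We show by downward induction that $\iota(z_j)\in\cZ_{2k-j}$. As the $j$th block varies, $z_j$ fills an open part of the analytic graph through $z_{j-1}$. On this part $\varpi_i$ is constant and $\iota$ takes values in $\cZ_{2k-j}$. By analyticity the same is true on the whole graph, which has dimension $3$ for $i=1$ and $2$ for $i=2$. Thus $\iota(z_{j-1})\in\cZ_{2k-j+1}$.

Consequently $\cZ_{2k}$ has an irreducible component $\cZ$ on which $\eta\not\equiv0$. The fibers of $p_1$ and $p_2$ on $\cZ$ have dimensions at least $3$ and $2$ at generic points, and hence at all points. Also $\cZ$ is invariant under the scalings $(c\eta,cb,u)$ and $(c\eta,b(\cdot/c),cu)$, $c\ne0$. We derive a contradiction. Let $\cN=\{u\cdot u=0\}$.

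\emph{Step 1: If $(\zeta,u)\in\cZ$ and $\eta\ne0$, then $u\notin\cN$.} The $p_1$-fiber contains an irreducible hypersurface $\{g=0\}$ through $u$, and $g$ divides all components of
\[
u\wedge\alpha_\zeta(u)=u\wedge\eta+O(|u|^2).
\]
The components of $u\wedge\eta$ have no common factor, so $g(0)\ne0$. On $\{g=0\}\cap\cN$ the vector $\alpha_\zeta(u)$ is a multiple of $u$, so $\eta\cdot u=\alpha_\zeta(u)\cdot u=0$. If this intersection were nonempty, it would have dimension at least $2$. It would then contain a component of the two-dimensional cone $\cN\cap\eta^\perp$, and with it the origin. This contradicts $g(0)\neq0$.

\emph{Step 2: Passage to radius zero.} Take a point of $\cZ$ with $\eta\ne0$. Then $b\ne0$, since otherwise the $p_1$-fiber lies in a line. Let $b_m$ be the top homogeneous part of $b$. The points $(c^{m+1}\eta,c^mb(\cdot/c),cu)$ tend to $(0,b_m,0)$ as $c\to0$. Let $\mathcal D$ be a component of $\cZ\cap\{u\in\cN\}$ through this limit, so that $\dim\mathcal D=\dim\cZ-1$.

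The set $W=\overline{p_1\mathcal D}$ is a nonzero closed cone. By Step 1 it lies in $\{\eta=0\}$, so it is a proper subvariety of $\overline{p_1\cZ}$. Thus $\dim W\le\dim\cZ-4=\dim\mathcal D-3$, which forces $\mathcal D=W\times\cN$. Since $u\cdot u$ is constant on the fibers of $p_2$, the map $(\zeta,u)\mapsto\zeta^u$ on $W\times\cN$ has fibers of dimension at least $2$, generically and hence everywhere.

\emph{Step 3.} Choose $\zeta=(0,b)\in W$, $b\neq0$, of least degree $m$. On the cone $W\cap\{\deg\le m\}$, the linear map which extracts the part of degree $m$ vanishes only at $0$. It therefore has finite fibers. Translation preserves the degree and the top part of a polynomial. Hence, by Step 2, the map $u\mapsto\zeta^u$ has rank at most one on $\cN$. As $\cN$ is a cone, we may pass to leading terms in $u$ and conclude that
\[
u\mapsto\big(b_m(u)u,\ (u\cdot\nabla)b_m\big)
\]
has rank at most one on $\cN$.

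Two independent linear forms have generically independent differentials on $\cN$. So if $m\ge1$, the second component shows that $b_m(u)=l(u)^mJ$ for a linear form $l$ and a constant skew-symmetric matrix $J\ne0$; that component is then a nonzero multiple of $l(u)$. If $m=0$, put $J=b$. In either case $u\mapsto Ju$ has rank at most one on $\cN$. This is impossible, since $J$ has rank at least two.\qed

\section{Proof of Proposition \ref{prop:large}}\label{sec:large}

Let $\mu=\la^{\eps_1}$ and $M=\mu^5$, where $\eps_1$ is sufficiently small in terms of $\eps_0$ and $r$. We estimate $\langle Tf,g\rangle$ for unit vectors $f$ and $g=\Delta_\la g$. A term is \emph{acceptable} if it is $O(\la^{-1/2-c})$ for some $c>0$.

\subsection{Reduction to a thin set}
Let $\mathcal P$ be the average of $\pi(n)$ against a symmetric smooth bump of integral one at scale $|n|\le(\mu\la)^{-1}$. Then $\|P\mathcal P\|\lc\mu\la$. By Proposition \ref{prop:av}(i), $\|(I-\mathcal P)Tf\|_2$ is acceptable. Next,
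\[
T^*g=\int h(\om)\,d\om,\qquad h(\om)=\int\psi(t)\pi(e^{-t\om})g(t)\,dt .
\]
By duality and integration by parts in $t$, we have $\|h\|_2+\la^{-1}\|(\om\cdot P)h\|_2\lessapprox\la^{-1/2}$. Apply Lemma \ref{lem:av} in stereographic coordinates, with $W(v)=\la^{-1}(1+|v|^2)\om(v)$. It gives $\|(\pi(n)-I)T^*g\|_2\lessapprox(\la|n|)^{1/3}\la^{-1/2}$, so $\|(I-\mathcal P)T^*g\|_2$ is acceptable too. Replacing $f,g$ by $\mathcal Pf,\mathcal Pg$, we may assume
\[
\|Pf\|_2+\|Pg\|_2\lc\mu\la,\qquad\operatorname{supp}f\subset\{|y|\le\tfrac32\}.
\]

Let $m=m_1m_2$, where $m_1=\chi(|\beta|^2/\mu^6\la^2)$ and $m_2=\chi(|\gamma|^2/\mu^6\la^2)$. The vector field $V=(1-m_1)\beta/|\beta|^2$ is tangent to the spheres centered at $x$. Its size, and its variation on lines and circles, are $O(\mu^{-3}\la^{-1})$. Since $\nabla_y(e^{i\phi}f)=ie^{i\phi}(P+\beta)f$, integration by parts on the sphere gives
\[
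T[1-m_1]f=-\sum_jT[V_j]P_jf+iT[\operatorname{div}_SV]f .
\]
The sum is acceptable by Lemma \ref{lem:mult}. Write the spherical divergence as a sum of derivatives along the coordinate rotations. On each orbit circle the corresponding derivative has $L^1$ norm $O(\mu^{-3}\la^{-1})$, and $\sup|f|^2$ is controlled by the mean of $|f|^2+|f||Pf|$. Hence the last term has squared $L^2$ norm $O(\mu^{-5}\la^{-1})$.

The multiplier $m_1(1-m_2)$ is treated in the same way, using $g$, $\gamma$ and spheres centered at $y$. It remains to estimate $T[m]$, and we make no further use of the smoothness of $f$ and $g$.

The multiplier $m$ is supported in
\[
\cG=\{(x,y):|\beta|,|\gamma|\le2\mu^3\la\}.
\]
By \eqref{eq:dphi}, the polynomial one-form $\gamma(\cdot,y)$ has exterior derivative $B$, so it has size $\gtrsim\Lambda$. Thus there is $c_1\in(0,1)$, independent of $\eps_1$, with
\begin{equation}\label{eq:thin}
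|\{x:|x|\le7,\ (x,y)\in\cG\}|\lc\la^{-c_1}\quad\text{for all }y.
\end{equation}

\subsection{The stationary directions}
For $\theta>0$ let $\Omega(y,\eta)$ be the set of $\om\in S^3$ for which there are $t\in[\frac14,5]$ and $\la\le|\tau|\le2\la$ such that, at $x=y-t\om$,
\[
|\beta|,|\gamma|\le M\la,\qquad|\eta+\beta-\tau\om|\le\theta\la .
\]
Let $\cY$ be the set of $|y|\le2$ such that some $\Omega(y,\eta)$ contains a cap of radius $1/M$. These sets have bounded complexity.

\begin{lem}\label{lem:geom}
There is $C$ such that if $M\ge C$, $\Lambda\ge M^C\la$ and $\theta\le M^{-C}$, then no orthogonal projection of $\cY$ to a hyperplane contains a ball of radius $1/M$.
\end{lem}

The proof is given in \S\ref{sec:geom}. Put
\[
R=\la^{-1+c_1/2},\qquad\ell=\la^{-1+c_1/4},\qquad\theta=\la^{-c_1/8};
\]
the lemma applies if $\eps_1$ is small. Tile $\R^4$ by cubes $Q$ of side $\ell$ and center $y_Q$. Splitting $f$ into boundedly many parts, we may assume that it is supported in a family of cubes whose doubles are disjoint, and whose centers either all lie in $\cY$ or all lie outside $\cY$.

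\subsection{Cubes centered outside $\cY$}
Call $(x,Q)$ \emph{regular} if $|\beta(x,y)|,|\gamma(x,y)|\le M\la$ for all $|y-y_Q|\le R$. For $y\in2Q$ split $m=m^{\rm reg}+m^{\rm irr}$ accordingly. Both parts have bounded variation on lines in $x$.

\emph{Irregular pairs.} Let $b(y)=\sup_{|v|\le R}|B(y+v)|$. Call $\om$ exceptional for $y$ if $|\om\wedge B(y+v)|\le b(y)/\mu$ for all $v\perp\om$ with $|v|\le R$. A two-form on $\R^4$ annihilated by wedging with three independent vectors is zero. So by equivalence of norms, for some $|v|\le R$ the polynomial $\om\mapsto\om\wedge B(y+v-(\om\cdot v)\om)$ has size $\gtrsim b(y)$. Thus the exceptional directions have measure $O(\mu^{-c})$, and their contribution is acceptable by Lemma \ref{lem:mult}.

Suppose that $\om$ is not exceptional for $y\in2Q$, and that $(x,y')\in\cG$ for all $y'$ in the cap $|y'-x|=t$, $|y'-y|\le10R$. Since $d_y\beta=-B$, Markov's inequality shows that the tangential part of $B$ is $O(\mu^3\la/R)$ on this cap. Comparing the cap with its tangent plane gives
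\[
b(y)/\mu\lc\mu^3\la/R+Rb(y),\qquad\text{so}\qquad b(y)\lc\mu^4\la/R.
\]
Integrating \eqref{eq:rady} from the cap, we see that $(x,Q)$ is regular.

In the remaining part of $m^{\rm irr}$, therefore, $y$ is within $10R$ of the boundary of $\{y':(x,y')\in\cG\}$ in the sphere $|y'-x|=t$. By (S1) such points have spherical measure $O(R)$. With \eqref{eq:thin}, Schur's test gives the acceptable bound $(R\la^{-c_1})^{1/2}$.

\emph{Regular pairs.} Let $\chi_Q$ be a bump function on $2Q$ equal to $1$ on $Q$. A Fourier series on $2Q$ gives
\[
f=\sum_{Q,\eta}c_{Q,\eta}\,\chi_Q(y)e^{i\eta\cdot y-i\phi(y_Q,y)},\qquad\sum_{Q,\eta}|Q||c_{Q,\eta}|^2\lc1 .
\]
Insert the Fourier representation of $g$ in $t$. We obtain integrals over $2Q$ with phase
\[
\phi(x,y)-\phi(y_Q,y)+\eta\cdot y-\tau|x-y|.
\]
If $(x,Q)$ is regular, Markov's inequality bounds $\nabla_y\beta$, $\nabla_y\gamma$ and $B$ by $O(M\la/R)$ on $2Q$. So $m(x,\cdot)$ is smooth at scale $\ell$, and the gradient of the phase is
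\[
\eta+\beta(x,y_Q)-\tau\om_Q+O(M\la\ell/R),\qquad\om_Q=\frac{y_Q-x}{|y_Q-x|}.
\]
The error keeps this bound under repeated application of $\ell\nabla$. We have $M\ell/R\ll\theta$ and $\ell\theta\la=\la^{c_1/8}$. By integration by parts, the integrals with $\om_Q\notin\Omega(y_Q,\eta)$ are negligible, even after summation in $\eta$.

We may thus multiply the term indexed by $(Q,\eta)$ by a cutoff in $\om$ which is smooth at scale $\theta$, equals $1$ on the $\theta$-neighborhood of $\Omega(y_Q,\eta)$, and vanishes outside its $2\theta$-neighborhood. Since $y_Q\notin\cY$, this neighborhood has measure $O(1/M)$ by (S1). The resulting function $F(y,\om)$ satisfies $\|F\|_2^2\lc1/M$. By Lemma \ref{lem:mult}, $\langle T[m^{\rm reg}]F,g\rangle$ is acceptable.

\subsection{Cubes centered in $\cY$}
Let $\vr=M^{-1/2}$. By Lemma \ref{lem:geom}, (S1) and (S3), $f$ is supported within $O(\vr)$ of a $\vr$-separated set of $O(\vr^{-2})$ points $y_i$. Tile $(x,t)$-space by cubes $q$ of side $\vr$. Put $F_q(y,\om)=f(y)$ if there is $t\in[\frac12,4]$ with $(y-t\om,t)\in q$ and $(y-t\om,y)\in\cG$, and $F_q(y,\om)=0$ otherwise. Then
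\[
T[m]f=\sum_q\one_qT[m]F_q.
\]
The function $F_q$ is supported in caps of radius $O(\vr)$, one for each $y_i$ within $O(\vr)$ of the sphere determined by the center of $q$. If $F_q(y,\om)\ne0$, the number of these caps is at most
\[
\nu(y,\om)=\sup_{1/2\le t\le4}\#\big\{i:\big||y_i-y+t\om|-t\big|\le C\vr\big\}.
\]
For fixed $(y,\om)$, the number of $q$ with $F_q(y,\om)\ne0$ is $O(1+\vr^{-1}|\{t\in[\frac12,4]:(y-t\om,y)\in\cG\}|)$, because this set of $t$ consists of boundedly many intervals. By \eqref{eq:hardy}, Lemma \ref{lem:mult} and \eqref{eq:thin}, for every $\sigma<\frac12$,
\begin{equation}\label{eq:bad}
\|T[m]f\|_{H^\sigma}^2\lc\sup_{|y|\le2}\int(\vr^2\nu(y,\om))^{1/2}d\om+\vr^{-1}\la^{-c_1}.
\end{equation}

We count pairs as in Kaufman's projection argument \cite{Ka}. Put $z_i=y_i-y$. If $i$ and $j$ are counted for the same $t$, then
\[
\om\cdot\Big(\frac{z_i}{|z_i|^2}-\frac{z_j}{|z_j|^2}\Big)=O\big(\vr|z_i|^{-2}+\vr|z_j|^{-2}\big).
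\]
The vector on the left has length $|z_i-z_j|/(|z_i||z_j|)$. So these $\om$ form a set of measure $O(\vr(|z_i|^{-1}+|z_j|^{-1}+|z_i-z_j|^{-1}))$. This is $O(\vr^{1/3})$ unless one of the three lengths is less than $\vr^{2/3}$, which happens for $O(\vr^{-10/3})$ pairs. Hence $\int(\vr^2\nu)^2d\om\lc\vr^{1/3}$, and \eqref{eq:bad} is $O(\vr^{1/12})$. Taking $\sigma$ close to $\frac12$ completes the proof of the proposition.\qed

\subsection{Proof of Lemma \ref{lem:geom}}\label{sec:geom}
By homogeneity let $\la=1$. It suffices to show that for each $M$ there is $K$ such that the conclusion holds when $\Lambda\ge K$ and $\theta\le1/K$. Indeed the infimum of such $K$ is semialgebraic in $M$. So fix $M$ and suppose that there are counterexamples $A_n$ with $\Lambda_n\to\infty$ and $\theta_n\to0$.

Use semialgebraic choice and (S2), and pass to a subsequence. We get maps $y_n(s)$, $\eta_n(s)$ and $t_n(s,\om)$, for $s$ in a fixed ball of $\R^3$ and $\om$ in a fixed cap, with the following properties. The map $y_n$ parametrizes a graph over a hyperplane. The number $t_n(s,\om)$ witnesses that $\om\in\Omega(y_n(s),\eta_n(s))$. These maps, and $\beta_n,\gamma_n$ evaluated at $(x_n,y_n)$ with $x_n=y_n-t_n\om$, are bounded in $C^2$ and converge in $C^1$. The limit $y(s)$ is an embedding. Since $\beta_n\perp\om$, the limit $\eta(s)$ is nonzero and
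\begin{equation}\label{eq:limit}
\beta_n(x_n,y_n)\longrightarrow(\eta\cdot\om)\om-\eta .
\end{equation}

\emph{Step 1: The centers lie near one hypersurface.} The hypersurfaces $\Gamma_{n,s}$ parametrized by $\om\mapsto x_n(s,\om)$ are uniformly transversal to the rays from $y_n(s)$. After shrinking the domains and rotating, they are graphs $x_4=G_n(s,x')$, bounded in $C^2$. By \eqref{eq:dphi},
\[
d(\beta\cdot dy+\gamma\cdot dx)=B(x)-B(y).
\]
Pull this identity back to $(s,\om)$. As $y_n$ does not depend on $\om$, the form $B_n(x_n)$ is bounded on pairs of $\om$-derivatives of $x_n$, and on an $\om$-derivative paired with an $s$-derivative. Hence
\begin{equation}\label{eq:flux}
|B_n(x',G_n(s,x'))|\,|\nabla_sG_n(s,x')|\lc1 .
\end{equation}
If $\lim G_n$ depended on $s$, then $B_n$ would be bounded on a fixed ball, contrary to $\Lambda_n\to\infty$. So $G_n\to G(x')$.

Fix $s_0$, and let $s$ be near $s_0$. Take $x$ in a small piece of $\Gamma_{n,s_0}$ and consider the ray from $y_n(s)$ through $x$. As $s'$ moves from $s_0$ to $s$, the intersection of this ray with $\Gamma_{n,s'}$ moves with speed $O(|\nabla_sG_n|)$. It traces a segment of length $o(1)$, over which $|B_n|$ has bounded integral by \eqref{eq:flux}. By \eqref{eq:radx}, $\gamma_n(\cdot,y_n(s))$ is bounded on the segment, and $\beta_n(\cdot,y_n(s))$ varies by $o(1)$.

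From now on write $G_n=G_n(s_0,\cdot)$. By \eqref{eq:limit}, for each $s$ near $s_0$ the functions $\beta_n((x',G_n(x')),y_n(s))$ converge on a fixed real ball to a function $\beta_\infty$ with
\begin{equation}\label{eq:pole}
(u\cdot u)(\beta_\infty+\eta)=(\eta\cdot u)u,\qquad u=y(s)-(x',G(x')),\quad\eta=\eta(s).
\end{equation}

\emph{Step 2: Analytic continuation.} We use the following fact; compare \cite{RY}. Let $h_n$ be holomorphic algebraic functions of bounded degree on a domain. If they are uniformly bounded on a real or complex ball in the domain, then they are locally uniformly bounded. To see this, let $q_n(x',h_n)=0$ with $q_n$ normalized, and pass to a subsequence with $q_n\to q\ne0$. On a compact connected set where the leading coefficient of $q$ does not vanish, $|h_n|$ eventually omits any fixed large value. So boundedness at one point spreads over the set. The maximum principle deals with the remaining points.

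Each $G_n$ satisfies a squarefree polynomial equation of bounded degree. Normalize the product of its discriminant and its leading coefficient in $x_4$. Along a subsequence these products converge to a polynomial $D(x')\not\equiv0$. Thus for large $n$, $G_n$ continues holomorphically along any given path in $\{D\ne0\}$. By the fact above and Vitali's theorem, the continuations of $G_n$ and of the functions $\beta_n$ converge, and \eqref{eq:pole} persists.

Let $\Gamma\subset\C^4$ be the irreducible algebraic hypersurface containing the graph of $G$ near a real point with $D\neq0$. Let $\Sigma\subset\Gamma$ be the part lying over the zeros of $D$ and of the discriminant and leading coefficient of $\Gamma$. Then $\Gamma\setminus\Sigma$ is connected, so each of its points is reached by continuing $G$. Therefore \eqref{eq:pole} holds near every point of $\Gamma\setminus\Sigma$, with $\beta_\infty$ holomorphic. The set $\Sigma$ does not depend on $s$ and has dimension at most $2$. So $y=y(s)\notin\Sigma$ for an open set of $s$, and we consider only such $s$.

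\emph{Step 3: Spheres of radius zero.} Suppose $y\in\Gamma$. For $v$ transversal to $\Gamma$ at $y$, the line $y_n+\C v$ meets the graph of the continued $G_n$ at points tending to $y$. There $\beta_n\cdot v=0$, because $\beta\perp u$ and $\beta(y,y)=0$. Hence $\beta_\infty(y)=0$. By \eqref{eq:pole} we have $u\wedge(\beta_\infty+\eta)=0$ on $\Gamma$ near $y$, so $\eta$ is parallel to every tangent vector of $\Gamma$ at $y$. This is impossible, and so $y\notin\Gamma$.

At a point of $\Gamma\setminus\Sigma$ with $u\cdot u=0$, equation \eqref{eq:pole} now gives $\eta\cdot u=0$. If there were such a point, $\Gamma$ would contain a component of the two-dimensional cone $\{u\cdot u=\eta\cdot u=0\}$, and with it the vertex $y$. Thus $(x-y)\cdot(x-y)$ has no zeros on $\Gamma\setminus\Sigma$.

A regular function without zeros on $\Gamma\setminus\Sigma$ is determined, up to a constant factor, by its orders along the finitely many boundary divisors of a normal projective compactification. There are only countably many possibilities, and there are uncountably many points $y$. Hence for three distinct points $y^1,y^2,y^3$, the functions $|x-y^i|^2$ are proportional on a real piece of the graph of $G$. This piece then lies in a sphere or hyperplane, and both $y^2$ and $y^3$ are the image of $y^1$ under inversion or reflection in it. So $y^2=y^3$, a contradiction.\qed

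\section{Necessary conditions}\label{sec:nec}

We prove Theorem \ref{thm:nec}. If $A$ has degree less than $r$, the vector fields $\partial_j+A_j(x)\partial_z$ generate a measure preserving action on $\R^{d+1}$ of the free metabelian group of step $r$. By Calder\'on's transference principle \cite{Ca}, \eqref{eq:delta} implies the same inequality for the means
\[
\int f(y,z+\phi(x,y))\,d\om,\qquad y=x+t\om .
\]

\subsection{The condition $p\ge3/2$}
Let $A=|x|^2dx_d$. Then
\[
\phi(x,y)=(y_d-x_d)\Big(\frac{|x|^2+|y|^2}2-\frac{t^2}6\Big).
\]
Let $f$ be the indicator of the set where $|y_d|$, $||y|-1|$ and $|z|$ are at most $C\delta$, so that $\|f\|_p\approx\delta^{3/p}$. For $x$ near $e_1+e_d$ and $t$ near $\sqrt3$, the sphere $|y-x|=t$ meets $\{y_d=0,\ |y|=1\}$ transversally. So on a set of $\om$ of measure $\gtrsim\delta^2$ the conditions on $y$ hold, and there
\[
\phi=-x_d\Big(\frac{|x|^2+1}2-\frac{t^2}6\Big)+O(\delta).
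\]
For $z$ near $1$ we can choose $t$ so that $z+\phi=O(\delta)$, and this persists when $t$ changes by $O(\delta)$. Thus the maximal function is $\gtrsim\delta^2$ on a fixed open set, and $p\ge\frac32$.

\subsection{The condition $p\ge2-\frac2{N-1}$}
Let $\Theta(s)=cs^N(1-s)^N$ with $\int_0^1\Theta=\frac12$. Write $x=(x',x_d)$ and let
\[
A=|x'|^2\Theta''(x_d)\,dx_d,
\]
which has degree $2N$. Put $w=\delta^{1/(N-1)}\ge\delta^{1/2}$. Suppose that $|x'|\le1$, that $|x_d|+|y_d-1|\lc w$, and that $\om_d$ is near $\frac12$. With $v=\om'/\om_d$, two integrations by parts give
\[
\phi(x,y)=\int_{x_d}^{y_d}|x'+(s-x_d)v|^2\Theta''(s)\,ds=|v|^2+O(w^{N-1})=\om_d^{-2}-1+O(\delta).
\]
Let $f$ be the indicator of
\[
\{|y'|\le5,\ |y_d-1|\le Cw,\ |z+8y_d-11|\le C\delta\},
\]
so that $\|f\|_p\approx(w\delta)^{1/p}$. At the point $(y,z+\phi)$ the last expression equals
\[
z+8x_d-12+(\om_d^{-2}+8t\om_d)+O(\delta).
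\]
The bracket has a critical point at $\om_d=(4t)^{-1/3}$, with value $3(4t)^{2/3}$. For $t=2$ these are $\frac12$ and $12$. Given $|x'|\le1$ and $|x_d|,|z|\le w$, choose $t=2+O(w)$ with $3(4t)^{2/3}=12-z-8x_d$. The integrand then equals $1$ whenever $|\om_d-(4t)^{-1/3}|\le\delta^{1/2}$, also after a change of the radius by $O(\delta)$. So the maximal function is $\gtrsim\delta^{1/2}$ on a set of measure $\approx w^2$, and \eqref{eq:delta} gives
\[
\delta^{1/2}w^{2/p}\lc\delta^{-\eps}(w\delta)^{1/p}.
\]
Letting $\delta\to0$ and then $\eps\to0$, we obtain $p\ge2-\frac2{N-1}$.\qed

\end{document}
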